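\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Zeros of sparse polynomials]{Zeros of sparse polynomials on subvarieties of tori over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zeros of a polynomial with boundedly many terms and arbitrary exponents, among the $\F_q$-points of a subvariety of low degree in a torus, form a union of power residue classes up to a power-saving error. This is deduced from a lifting theorem: a sparse equation with many nondegenerate solutions over a single finite field comes, after a Frobenius twist, from an identity between rational functions.
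\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\Fbar$ be an algebraic closure of $\F_q$. Varieties are irreducible and are taken over $\Fbar$. Let $x_1,\dots,x_n$ be the coordinates on $\G_m^n$. For $a \in \Z^n$, let $x^a$ be the corresponding monomial, and let $|a|$ be the largest absolute value of an entry of $a$. The degree of a closed subvariety $X$ of $\G_m^n$ is the degree of its closure in $\PP^n$, and $X(\F_q)$ is the set of its points with coordinates in $\F_q$. Call $X$ {\em free} if no $x^a$ with $a \ne 0$ is constant on $X$. After a monomial change of coordinates every $X$ is the product of a free variety and a point, so it suffices to study free varieties.

Let $X$ be free, of dimension $s \ge 1$ and degree at most $d$, and let
\[
	f = c_1 x^{a_1} + \dots + c_k x^{a_k}, \qquad c_j \in \Fbar^\times, \quad a_j \in \Z^n.
\]
No restriction is placed on the exponents. Let $Z(f)$ be the set of zeros of $f$ in $X(\F_q)$. Call such a zero {\em nondegenerate} if no nonempty proper subsum of $f$ vanishes at it.

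For $N$ prime to $p$, let $[N]$ be the $N$-th power map $z \mapsto z^N$ of $\G_m^n$. An {\em $N$-class} is a set of the form
\[
	\{\, z^N : z \in X'(\Fbar), \ z^{q-1} = \zeta \,\},
\]
where $X'$ is an irreducible component of $[N]^{-1}X$ and $\zeta \in \mu_N^n$. The $N$-classes are subsets of $X(\F_q)$, and they cover it. If $[N]^{-1}X$ is irreducible, they are the sets obtained by prescribing $x_1,\dots,x_n$ modulo $N$-th powers in $\F_q^\times$.

Over the real numbers, Descartes' rule bounds the number of roots of a polynomial in terms of its number of terms. Sevostyanov extended this to the restriction of a sparse polynomial to a plane curve of given degree. His result led to Khovanskii's theory of fewnomials \cite{Kho}, and it was given a polynomial form by Koiran, Portier, and Tavenas \cite{KPT}, who also recount its history.

Over $\F_q$, an analogue of Descartes' rule for $X=\G_m$ was proved by Canetti, Friedlander, Konyagin, Larsen, Lieman, and Shparlinski \cite[Lemma~7]{CFKLLS}, and Bi, Cheng, and Rojas \cite{BCR} showed that the roots consist of cosets of a large subgroup together with few other points. See also \cite{Kel,CGRW}. The method is to substitute a suitable power of $x$ for $x$ so as to lower the degree of $f$. It needs $X$ to be stable under power maps, so it does not apply even to the line $x_1+x_2=1$. The Weil bounds do not apply either, since the degree of $f$ can be of the size of $q$.

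In this paper we solve the finite field version of Sevostyanov's problem, in every dimension. In the following theorems, ``sufficiently large'' is in terms of $n$, $k$, and $\epsilon$ only.

\begin{theorem}
\label{T:A}
For all $n,k \ge 1$ and $\epsilon>0$ there exists $\delta>0$ with the following property. If $q$ is sufficiently large and $d \le q^\delta$, then there exists $N \le q^\epsilon$ prime to $p$ such that $Z(f)$ is the union of some $N$-classes and a set of at most $q^{s-\delta}$ points.
\end{theorem}

The next theorem explains where the classes come from.

\begin{theorem}
\label{T:B}
For all $n,k \ge 1$ and $\epsilon>0$ there exists $\delta>0$ with the following property. Suppose that $q$ is sufficiently large, that $d \le q^\delta$, and that $f$ has more than $q^{s-\delta}$ nondegenerate zeros in $X(\F_q)$. Then there exist $N \le q^\epsilon$ prime to $p$, a power $Q$ of $p$, and rational functions $u_1=1,u_2,\dots,u_k$ on $X$ such that
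\[
	u_1+\dots+u_k=0
\]
with no vanishing nonempty proper subsum, and such that for every $j$,
\[
	u_j^N = (c_j/c_1)^{NQ} x^{b_j}
	\quad\text{with}\quad
	b_j \equiv NQ(a_j-a_1) \pmod{q-1}, \quad |b_j| \le q^{1-\delta}.
\]
\end{theorem}

Thus on $X(\F_q)$, wherever $u_j$ is defined, it agrees up to $N$-th roots of unity with the $Q$-th power of the ratio of the $j$-th term of $f$ to the first.

\begin{remark}
Let $X$ be the line $x_1+x_2=1$. If $N \mid q-1$, then $x_1^{1+(q-1)/N}+x_2-1$ vanishes exactly where $x_1$ is an $N$-th power, so the classes cannot be omitted. If $Q_1$ and $Q_2$ are powers of $p$, then
\[
	x_1^{Q_1+Q_2} + x_1^{Q_1}x_2^{Q_2} + x_2^{Q_1} - 1
\]
vanishes on all of $X$, so in general there are nondegenerate identities of unbounded degree.
\end{remark}

\begin{remark}
The components of $[N]^{-1}X$ enter the definition of an $N$-class for the following reason. Let $q \equiv 3 \pmod 4$, let $X$ be the curve parametrized by $(t^2,1+t)$, and let $f=x_1^{(q+1)/4}+1-x_2$. Then $f$ vanishes exactly where $t$ is a square, and $t$ is not a monomial in the coordinates.
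\end{remark}

In the final section we restrict to prime fields, where the identities do have bounded degree. We state the result for sums of products of powers of polynomials in one variable.

\begin{theorem}
\label{T:C}
For all $n,k \ge 1$ and $\epsilon>0$ there exists $\delta>0$ with the following property. Let $p$ be sufficiently large. Let $g_1,\dots,g_n \in \F_p[t]$ be nonconstant polynomials whose product $g$ is squarefree of degree $d \le p^\delta$. Suppose that
\[
	\sum_{j=1}^k c_j \prod_{i=1}^n g_i^{a_{ij}}, \qquad c_j \in \F_p^\times, \quad a_{ij} \in \Z,
\]
has more than $p^{1-\delta}$ nondegenerate zeros in $\F_p$ at which $g \ne 0$. Then there exist $N \le p^\epsilon$, roots of unity $\omega_j \in \mu_N$, and integers $e_{ij}$ with $|e_{ij}| \le k^2 d$ such that
\[
	N(a_{ij}-a_{i1}-e_{ij}) \equiv 0 \pmod{p-1}
	\qquad\text{and}\qquad
	\sum_{j=1}^k \omega_j c_j \prod_{i=1}^n g_i^{e_{ij}} = 0 \quad\text{in } \Fbar(t).
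\]
\end{theorem}

\begin{corollary}
\label{C:shifted}
For all $k \ge 1$ and $\epsilon>0$ there exists $\delta>0$ with the following property. Let $p$ be sufficiently large, let $\beta_1,\dots,\beta_k \in \F_p$ be distinct, let $c_1,\dots,c_k \in \F_p^\times$, and let $a_1,\dots,a_k \in \Z_{\ge 0}$. If $\gcd(a_k-e,p-1) \le p^{1-\epsilon}$ for every integer $e$ with $|e| \le k^3$, then $\sum_j c_j (t-\beta_j)^{a_j}$ has at most $p^{1-\delta}$ roots in $\F_p$.
\end{corollary}

To our knowledge, these are the first nontrivial bounds that hold for all sparse polynomials on a variety that is not a translate of a subtorus.

\begin{remark}
We do not determine the best exponent. If $q=r^k$ with $k \ge 2$, then $x+x^r+\dots+x^{r^{k-1}}$ has $q^{1-1/k}-1$ zeros in $\F_q^\times$, and the estimate for Gauss sums shows that they contain no $N$-class with $N \le q^{1/3}$ when $q$ is large. So for $\epsilon \le 1/3$ one cannot have $\delta>1/k$ in Theorem~\ref{T:A}. Our $\delta$ is effective, but it decays faster than exponentially in $k$. In particular we do not reach the square-root estimates for trinomials on a line that the conjecture on Costas permutations in \cite{GPW} would require in general.
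\end{remark}

The proof uses Stepanov's method \cite{Ste}. That method has been applied to powers $g(t)^a$ with a common exponent $a \mid q-1$ in \cite{HBK,CZ,CCS}, and to certain polynomials of degree about $p$ over $\F_p$ in \cite{HB,GW}. We view a zero of $f$ on a curve as a point where the graph of $(t^q,x^{a_2-a_1},\dots,x^{a_k-a_1})$ meets a fixed subvariety of codimension $2$; here $t$ is one of the coordinates. In characteristic $0$, the rarity of such intersections is proved with jets by Yamanoi \cite{Yam}, and it underlies the gcd estimates for units in \cite{GSW}. In characteristic $p$ they need not be rare, and the main task is to understand the exceptions. We do so by working modulo $p^e$-th powers, a device familiar from the Mordell-Lang problem \cite{AV,DM}. It shows that the base $p$ digits of a small multiple of the exponents have a long common gap. Multiplication by a power of $p$ rotates the digits modulo $q-1$, and moving the gap to the top lowers the degree. From there we finish as in \cite{CFKLLS,BCR}.

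Throughout, $A \ll B$ means that $|A| \le \kappa d^\kappa B$ for some $\kappa$ depending only on $n$ and $k$. If $d \le q^\delta$, then the factor $\kappa d^\kappa$ is below any prescribed positive power of $q$, provided that $\delta$ is small enough and $q$ is large enough.

\section{Curves}
\label{S:curves}

In this section $s=1$ and $k \ge 2$. Dividing $f$ by $x^{a_1}$ and reducing exponents modulo $q-1$ changes neither the zeros nor their nondegeneracy. So we assume that $a_1=0$ and that $|a_j|<q$ for all $j$.

\subsection{Hasse derivatives}

Let $C$ be the smooth projective model of $X$, let $K$ be its function field, and let $g_C \le d^2$ be its genus. Each $x_i$ has degree at most $d$ as a function on $C$. The $x_i$ generate $K$, so one of them, say $t$, satisfies $dt \ne 0$. Choose a set $S$ of points of $C$ that contains the zeros and poles of $x_1,\dots,x_n$ and of $dt$, and that satisfies $2g_C+1 \le \#S \ll 1$. We view $S$ also as a reduced divisor. Let $U=C-S$.

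Since $K/\Fbar(t)$ is finite and separable, there is a unique $\Fbar$-algebra homomorphism $K \to K[[\xi]]$ that is the identity modulo $\xi$ and sends $t$ to $t+\xi$. Write it as $h \mapsto \sum_{\nu \ge 0} D_\nu(h)\xi^\nu$. We use two standard properties of the $D_\nu$.
\begin{enumerate}
\item[(i)] If $h$ is regular at $P \in U$, then so is $D_\nu h$, and $(D_\nu h)(P)$ is the $\nu$-th coefficient in the expansion of $h$ in the uniformizer $t-t(P)$.
\item[(ii)] If $D_\nu h=0$ for $1 \le \nu \le \tau$, then $h$ is an $E$-th power in $K$, where $E$ is the least power of $p$ exceeding $\tau$.
\end{enumerate}
Property (ii) follows by induction from $\ker D_1=K^p$ and $D_{p\nu}(h^p)=(D_\nu h)^p$.

\begin{lemma}
\label{L:poles}
There is a positive integer $c \ll 1$ such that $\ord_P(D_\nu h) \ge \ord_P(h)-c\nu$ for all $P \in S$, $h \in K$, and $\nu \ge 0$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer at $P$, and write $v=\ord_P$. For $h \in \Fbar((\pi))$ we have $h(\pi(1+z))=\sum_i h_i z^i$ with $v(h_i) \ge v(h)$. For $h=t$ we have $t_1=\pi\,dt/d\pi \ne 0$. By uniqueness, $\sum D_\nu(h)\xi^\nu$ is obtained from $\sum h_i z^i$ by solving $\xi=t_1z+t_2z^2+\cdots$ for $z$.

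Let $e=v(t_1)-v(t) \ge 0$, and substitute $z=\pi^e z'$ and $\xi=t_1\pi^e\xi'$. The equation becomes $\xi'=z'+\cdots$ with coefficients in $\Fbar[[\pi]]$, so $z \in \Fbar[[\pi,\xi']]$. Hence $v(D_\nu h) \ge v(h)-\nu(v(t_1)+e)$. Finally, $v(t_1) \ll 1$ and $v(t) \ll 1$.
\end{proof}

\subsection{An auxiliary variety}

Let $W=U \times \G_m^k$, with coordinates $y_1,\dots,y_k$ on the second factor. Define units on $U$ by
\[
	m_1=t^q, \qquad m_j=x^{a_j} \quad (2 \le j \le k).
\]
Each has degree $\ll q$. Define $\gamma\colon U \to W$ by $\gamma(P)=(P,m_1(P),\dots,m_k(P))$.

For integers $B \ge L \ge 1$, let $\calR(B,L)$ be the space of polynomials in $y_1,\dots,y_k$ of total degree at most $L$ with coefficients in the Riemann-Roch space $\calL(BS)$. These are the sections of $BS+LH$ on $C \times \PP^k$, where $H$ is the hyperplane class. This divisor is very ample because $\#S \ge 2g_C+1$. For a closed subvariety $Y \subseteq W$ of dimension $w$, with closure $\overline{Y}$ in $C \times \PP^k$, define $\deg Y=(S+H)^w \cdot \overline{Y}$. In particular, $\deg W \ll 1$.

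\begin{lemma}
\label{L:degrees}
Let $Y \subseteq W$ be a closed subvariety of dimension $w$.
\begin{enumerate}
\item[(a)] If $F \in \calR(B,B)$ does not vanish on $Y$, then the components of $Y \cap \{F=0\}$ have dimension $w-1$, and their degrees sum to at most $B\deg Y$.
\item[(b)] The restriction of $\calR(B,L)$ to $Y$ has dimension at most $BL^{w-1}\deg Y+w$.
\item[(c)] The elements of $\calR(B,L)$ that involve only a given set of $r$ of the variables form a space of dimension at least $BL^r/r!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is B\'ezout's theorem. Part (b) is clear if $w=0$. Otherwise embed $C \times \PP^k$ by $BS+LH$. Since $S^2=0$, the image of $\overline{Y}$ has degree
\[
	(L^wH^w+wBL^{w-1}SH^{w-1})\cdot\overline{Y} \le BL^{w-1}\deg Y,
\]
and a variety of dimension $w$ and degree $D$ spans a projective space of dimension at most $D+w-1$. Part (c) follows from $\dim\calL(BS)=B\cdot\#S+1-g_C \ge B$.
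\end{proof}

Extend $D_\nu$ additively to $K[y_1,\dots,y_k]$ by
\[
	D_\nu(\phi y^\alpha) = \frac{D_\nu(\phi m^\alpha)}{m^\alpha}\, y^\alpha \qquad (\phi \in K).
\]
The definition and Lemma~\ref{L:poles} give
\begin{equation}
\label{E:D}
	\gamma^*(D_\nu F)=D_\nu(\gamma^*F)
	\qquad\text{and}\qquad
	D_\nu\calR(B,L) \subseteq \calR(B+c\nu,L).
\end{equation}
The point of \eqref{E:D} is that $c$ does not depend on the exponents $a_j$.

Fix integers $M \ge 6$ and $T_0$ such that
\begin{equation}
\label{E:T0}
	T_0 \ge \kappa d^\kappa
	\qquad\text{and}\qquad
	T_0^{M(M+1)^k}<q,
\end{equation}
where $\kappa$ is sufficiently large in terms of $n$ and $k$.

\begin{lemma}
\label{L:V}
There exist an integer $T$ with $T_0 \le T \le T_0^{(M+1)^k}$ and a closed subvariety $V \subseteq W$ containing $\gamma(U)$ such that $\deg V \le T$, and such that every $F \in \calR(T^M,T^M)$ with $\gamma^*F=0$ vanishes on $V$.
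\end{lemma}

\begin{proof}
Start with $V=W$ and $T=T_0$. If some $F$ violates the last condition, replace $V$ by a component of $V \cap \{F=0\}$ containing $\gamma(U)$, and replace $T$ by $T^{M+1}$. By Lemma~\ref{L:degrees}(a) we still have $\deg V \le T$. The dimension of $V$ drops each time and stays positive, so this happens at most $k$ times.
\end{proof}

Fix such $T$ and $V$; thus $T^M<q$. Let $w=\dim V$. Since $V$ dominates $U$, we may choose $I \subseteq \{1,\dots,k\}$ of size $w-1$ such that $y_I:=(y_i)_{i \in I}$ is a transcendence basis over $K$ for the function field of $V$.

\subsection{Subvarieties of codimension 2}

\begin{lemma}
\label{L:Stepanov}
If $Y \subseteq V$ is a closed subvariety of dimension $w-2$ and degree at most $dT$, then $\#\gamma^{-1}(Y) \ll q/T^2$.
\end{lemma}

\begin{proof}
Let $L=T^3$ and $B=L^2$. By Lemma~\ref{L:degrees}(c), the space $\calR(B,L) \cap K[y_I]$ has dimension at least $BL^{w-1}/k!$. By \eqref{E:D} and Lemma~\ref{L:degrees}(b), for each $\nu \le B$ the vanishing of $D_\nu F$ on $Y$ amounts to $\ll BL^{w-3}T$ linear conditions on $F$. Hence there exist a positive integer $\nu_0$ with $L^2/T \ll \nu_0$ and a nonzero $F \in \calR(B,L) \cap K[y_I]$ such that $D_\nu F$ vanishes on $Y$ for all $\nu<\nu_0$.

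By the choice of $I$, the polynomial $F$ does not vanish on $V$. Since $B \le T^M$, Lemma~\ref{L:V} gives $\gamma^*F \ne 0$. The degree of $\gamma^*F$ is at most $B\cdot\#S+L\sum_j\deg m_j \ll Lq$. By \eqref{E:D} and property (i), $\gamma^*F$ vanishes to order at least $\nu_0$ at each point of $\gamma^{-1}(Y)$. So
\[
	\#\gamma^{-1}(Y) \ll \frac{Lq}{\nu_0} \ll \frac{qT}{L} = \frac{q}{T^2}. \qedhere
\]
\end{proof}

\subsection{Descent modulo $p^e$-th powers}

Let $E$ be the least power of $p$ exceeding $T^{M-1}$. Then $E$ divides $q$. The following is a finite-order, characteristic $p$ version of Kolchin's theorem that algebraically dependent exponentials are multiplicatively dependent \cite{Kol}.

\begin{lemma}
\label{L:torus}
There is a set $\calA \subseteq \Z^k$ containing $(1,0,\dots,0)$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\alpha \in \calA$, we have $|\alpha| \ll T$, and $m^\alpha=hu^E$ for some $h,u \in K^\times$ with $\deg h \ll T$.
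\item[(b)] Let $\TT$ be the identity component of $\{y \in \G_m^k : y^\alpha=1 \text{ for all } \alpha \in \calA\}$. Then $V$ is stable under translation by $\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j \notin I$. The elements of $K[y_I,y_j]$ that vanish on $V$ form a prime ideal of height $1$. Let $F_j$ be a generator; it involves $y_j$.

We first bound the size of $F_j$. By Lemma~\ref{L:degrees}, the space $\calR(L,L) \cap K[y_I,y_j]$ has dimension at least $L^{w+1}/k!$, while its restriction to $V$ has dimension at most $L^wT+w$. So for some $L \ll T$ it contains a nonzero multiple $G$ of $F_j$. For a nonzero polynomial $F=\sum\phi_\alpha y^\alpha$ over $K$, define the divisor
\[
	\mathfrak d(F)=-\sum_{P \in C}\min_\alpha\ord_P(\phi_\alpha)\cdot P.
\]
Its degree is nonnegative, and $\mathfrak d(FF')=\mathfrak d(F)+\mathfrak d(F')$ by Gauss's lemma. Hence $\deg\mathfrak d(F_j) \le \deg\mathfrak d(G) \le L\cdot\#S$. By the Riemann-Roch theorem there is a nonzero element of $\calL((L+1)S-\mathfrak d(F_j))$. Multiplying $F_j$ by it, we may assume that $F_j \in \calR(L+1,L)$.

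Let $\nu \le T^{M-1}$. By \eqref{E:D} and \eqref{E:T0}, we have $D_\nu F_j \in \calR(T^M,T^M)$ and $\gamma^*(D_\nu F_j)=0$. By Lemma~\ref{L:V}, $D_\nu F_j$ vanishes on $V$, so it is a multiple of $F_j$. Its degree in $y$ does not exceed that of $F_j$, so $D_\nu F_j=\lambda_\nu F_j$ for some $\lambda_\nu \in K$. In other words, every nonzero term $\phi_\alpha y^\alpha$ of $F_j$ satisfies
\[
	D_\nu(\phi_\alpha m^\alpha)=\lambda_\nu\,\phi_\alpha m^\alpha \qquad (0 \le \nu \le T^{M-1}),
\]
with $\lambda_\nu$ independent of $\alpha$. Since $\sum D_\nu\xi^\nu$ is a ring homomorphism, the ratio $\phi_\alpha m^\alpha/\phi_\beta m^\beta$ attached to any two terms is killed by $D_\nu$ for $1 \le \nu \le T^{M-1}$. By property (ii), this ratio is an $E$-th power. Thus $\alpha-\beta$ satisfies (a), with $h=\phi_\beta/\phi_\alpha$.

Let $\calA$ consist of $(1,0,\dots,0)$ and all these differences $\alpha-\beta$, for all $j \notin I$. Since $m_1=t^q$ is an $E$-th power, (a) holds.

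Translation by a point of $\TT$ multiplies each $F_j$ by a constant. So the common zero set $W_0 \subseteq W$ of the $F_j$ is stable under $\TT$. The leading coefficient of $F_j$ with respect to $y_j$ is a nonzero element of $K[y_I]$, so it does not vanish on $V$. Where none of these leading coefficients vanishes, $W_0$ has finite fibers over $U \times \G_m^I$, and so has dimension at most $w$. Hence $V$ is an irreducible component of $W_0$. Since $\TT$ is connected, (b) follows.
\end{proof}

\subsection{A gap in the exponents}

\begin{proposition}
\label{P:gap}
For every integer $A \ge 1$ and every $\epsilon \in (0,1)$, there exists $\theta=\theta(k,A,\epsilon)>0$ such that the following holds when $\delta$ is sufficiently small, $q$ is sufficiently large, and $d \le q^\delta$. Suppose that $f$ has more than $q^{1-\theta/2}$ nondegenerate zeros on the curve $X$. Then there exist $R \in [q^\theta,q^\epsilon]$, a positive integer $N \le R$ prime to $p$, a power $Q$ of $p$, and $b_1=0,b_2,\dots,b_k \in \Z^n$ such that
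\begin{equation}
\label{E:gap}
	b_j \equiv NQ(a_j-a_1) \pmod{q-1}
	\qquad\text{and}\qquad
	|b_j| \le qR^{-A}.
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
	M=(A+2)(k+1), \qquad \theta=\frac{\epsilon}{2M(M+1)^k}, \qquad T_0=\lceil q^\theta\rceil.
\]
Then \eqref{E:T0} holds, and the integer $T$ of Lemma~\ref{L:V} satisfies $T \ge q^\theta$ and $T^M \le q^\epsilon$. Let $R=T^{k+1}$.

We claim that $\TT$ is trivial. Let $\ell=c_1+c_2y_2+\dots+c_ky_k$. All but at most $\#S$ points of $X$ are images of points of $U$. If $P \in U$ maps to a point of $Z(f)$, then $t(P)^q=t(P)$, so
\[
	\gamma(P) \in V \cap \{y_1=t\} \cap \{\ell=0\}.
\]
The element $y_1-t$ of $\calR(d,d)$ does not vanish on $V$, because $t^q \ne t$. So the components of $V \cap \{y_1=t\}$ have dimension $w-1$ and total degree at most $dT$. Those on which $\ell$ is not identically zero meet $\{\ell=0\}$ in subvarieties of dimension $w-2$ and total degree at most $dT$. By Lemma~\ref{L:Stepanov}, these subvarieties account for $\ll q/T \le q^{1-\theta}$ points $P$.

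There are more nondegenerate zeros than that. Hence there exist a point $P \in U$ mapping to a nondegenerate zero and a component $Y$ of $V \cap \{y_1=t\}$ such that $\gamma(P) \in Y$ and $\ell$ vanishes on $Y$. By Lemma~\ref{L:torus}, the connected group $\TT$ preserves both $V$ and $y_1$, so it preserves $Y$. Therefore
\[
	c_1+\sum_{j=2}^k c_jm_j(P)\,y_j=0 \qquad\text{for all } y \in \TT.
\]
By linear independence of characters, the sum of $c_1$ and those $c_jm_j(P)$, $j \ge 2$, for which $y_j$ is trivial on $\TT$ is zero. Nondegeneracy forces every $y_j$ to be trivial on $\TT$. This proves the claim.

It follows that $\calA$ contains $k$ linearly independent vectors. Let $N_1 \ll T^k$ be the absolute value of their determinant. By Cramer's rule, $N_1$ times any standard basis vector is a combination of them with integer coefficients $\ll T^{k-1}$. By Lemma~\ref{L:torus}(a), each $x^{N_1a_j}$ is then the product of an $E$-th power and a function of degree $\ll T^k$. So for every $P \in S$, the integer $\ord_P(x^{N_1a_j})$ is congruent modulo $E$ to an integer $\ll T^k$.

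Since $X$ is free, the matrix $(\ord_P x_i)_{P \in S,\,1 \le i \le n}$ has rank $n$. Its entries are at most $d$ in absolute value. Choose a nonsingular $n \times n$ submatrix, let $N_2 \ll 1$ be the absolute value of its determinant, and let $N=N_1N_2 \le R$. Multiplying by the adjugate of the submatrix, we obtain $b_j',b_j'' \in \Z^n$ such that
\[
	Na_j=b_j'+Eb_j'', \qquad |b_j'| \ll T^k, \qquad |b_j''| \ll T^kq/E.
\]
For $j=1$ we take $b_1'=b_1''=0$. Let $Q=q/E$ and $b_j=Qb_j'+b_j''$. Then
\[
	NQa_j=Qb_j'+qb_j'' \equiv b_j \pmod{q-1}.
\]
Also $|b_j| \ll T^kq/E \le qT^{k+1-M}$, so $|b_j| \le qT^{k+2-M} \le qR^{-A}$. Finally, we may make $N$ prime to $p$ by moving its factors of $p$ into $Q$.
\end{proof}

\section{Higher dimension}

We now allow $X$ to have any dimension $s \ge 1$.

\subsection{Reduction to curves}

The conclusion of Proposition~\ref{P:gap} concerns only the exponents, so one curve in $X$ with many zeros will suffice. That curve need not be defined over $\F_q$, since Section~\ref{S:curves} made no such assumption.

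\begin{lemma}
\label{L:slice}
Suppose that $q \ge \kappa d^\kappa$, with $\kappa$ sufficiently large in terms of $n$. For every nonempty $Z \subseteq X(\F_q)$ there is a free curve $X_1 \subseteq X$ of degree at most $d$ such that $\#(Z \cap X_1) \ge \#Z/(2dq)^{s-1}$.
\end{lemma}

\begin{proof}
By induction, it suffices to assume $s \ge 2$ and to find a free subvariety of dimension $s-1$ and degree at most $d$ that contains at least $\#Z/(2dq)$ points of $Z$.

Let $Y \subseteq \G_m^n$ be any positive-dimensional subvariety of degree at most $d$. On the normalization of its projective closure, the divisors of the $x_i$ have multiplicities at most $d$ in absolute value, and a monomial is constant exactly when its divisor is zero. So if $Y$ is not free, then by Cramer's rule some $x^b$ with $0<|b| \le n!\,d^n$ is constant on $Y$.

For $P \in Z$, call a variety {\em bad for $P$} if it is an irreducible component through $P$ of $X \cap \{x^b=P^b\}$ for some $b$ with $0<|b| \le n!\,d^n$. Since $X$ is free, these varieties have dimension $s-1 \ge 1$. There is at least one of them, and by B\'ezout's theorem there are $\ll 1$.

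Choose $(\lambda_0,\dots,\lambda_n) \in \F_q^{n+1}$ uniformly at random, and let $\Pi$ be the zero set of $\lambda_0+\sum\lambda_ix_i$. The probability that $P \in \Pi$ is $1/q$. Given that $P \in \Pi$, any other fixed point of $\Fbar^n$ lies on $\Pi$ with probability at most $1/q$. So with probability at least $1/(2q)$, the set $\Pi$ contains $P$ but contains no variety that is bad for $P$.

Fix $\Pi$ for which this holds for at least $\#Z/(2q)$ points $P \in Z$. Then $X \not\subseteq \Pi$, so $X \cap \Pi$ has at most $d$ components, each of dimension $s-1$ and degree at most $d$. One of them contains at least $\#Z/(2dq)$ of these points $P$. It is free, since otherwise it would be bad for each of them.
\end{proof}

\subsection{Kummer covers}

\begin{proposition}
\label{P:classes}
Theorem~\ref{T:B} holds. Moreover, $\delta$ and $N$ can be chosen there so that at most $q^{s-\delta}$ points of $Z(f)$ lie in an $N$-class that is not contained in $Z(f)$.
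\end{proposition}

\begin{proof}
We may assume that $k \ge 2$, $\epsilon<1$, $a_1=0$, and $c_1=1$. Let $A=2n+1$, let $\theta$ be as in Proposition~\ref{P:gap}, and let $\delta \le \theta/4$ be sufficiently small. By Lemma~\ref{L:slice}, some free curve of degree at most $d$ contains more than $q^{1-\theta/2}$ nondegenerate zeros. So Proposition~\ref{P:gap} provides $R$, $N$, $Q$, and $b_j$ satisfying \eqref{E:gap}. In particular, $|b_j| \le q^{1-\delta}$.

Write $NQa_j=b_j+(q-1)r_j$ with $r_j \in \Z^n$. For $\zeta \in \mu_N^n$, define
\[
	f_\zeta(z)=\sum_{j=1}^k c_j^Q\zeta^{r_j}z^{b_j}.
\]
If $z^{q-1}=\zeta$, then each term of $f_\zeta(z)$ is the $Q$-th power of the corresponding term of $f(z^N)$. For a component $X'$ of $[N]^{-1}X$, call the pair $(X',\zeta)$ {\em full} if $f_\zeta$ vanishes on $X'$. The $N$-class of a full pair is contained in $Z(f)$.

We count the zeros that lie in the classes of the other pairs. The map $[N]$ extends to an endomorphism of $\PP^n$ given by forms of degree $N$, so the degrees of the components $X'$ sum to at most $dN^n$. After multiplication by a monomial, $f_\zeta$ is a polynomial of degree at most $2nqR^{-A}$. The solutions of $z^{q-1}=\zeta$ form a product of $n$ sets of size $q-1$. A variety of dimension $s-1$ and degree $D$ contains at most $Dq^{s-1}$ points of such a product, as one sees by cutting it with coordinate hyperplanes and using induction. Summing over $\zeta$ and $X'$, we find that the number of zeros in question is at most
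\[
	N^n\cdot dN^n\cdot 2nqR^{-A}\cdot q^{s-1} \ll q^s/R \le q^{s-\theta}.
\]
So it is at most $q^{s-\delta}$. This proves the second assertion.

It follows that some nondegenerate zero lies in the class of a full pair $(X',\zeta)$. Let $u_j$ be the restriction of $c_j^Q\zeta^{r_j}z^{b_j}$ to $X'$. Then $u_1=1$, $\sum u_j=0$, and $u_j^N=c_j^{NQ}x^{b_j}$, where $x=z^N$. Evaluating at a point above the nondegenerate zero shows that no nonempty proper subsum of $\sum u_j$ vanishes.

It remains to show that $u_j \in \Fbar(X)$. The extension $\Fbar(X')/\Fbar(X)$ is generated by $N$-th roots of the $x_i$. So it is Galois of degree prime to $p$, and its Galois group acts on each $u_j$ through a character. Averaging $\sum u_j=0$ over the group shows that the sum of the invariant $u_j$ is zero. This subsum includes $u_1$, so it includes every $u_j$.
\end{proof}

\subsection{End of proof of Theorem~\ref{T:A}}

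For nonempty $J \subseteq \{1,\dots,k\}$, let $f_J=\sum_{j \in J}c_jx^{a_j}$. Proposition~\ref{P:classes} remains true if $\delta$ is decreased, so we may choose one $\delta$ for which it applies to all the $f_J$, with $\epsilon/2^k$ in place of $\epsilon$.

We define an integer $N_J$ and a set $Z_J$ for each $J$. If $f_J$ has at most $q^{s-\delta}$ nondegenerate zeros, let $Z_J$ be the set of them, and let $N_J=1$. Otherwise, let $N_J$ be given by Proposition~\ref{P:classes}, and let $Z_J$ be the set of zeros of $f_J$ that lie in an $N_J$-class not contained in $Z(f_J)$. In both cases $\#Z_J \le q^{s-\delta}$. Let $N=\prod_J N_J \le q^\epsilon$.

Suppose that $P \in Z(f)$ lies in no $Z_J$. Let $\Sigma$ be an $N$-class containing $P$. Partition $\{1,\dots,k\}$ into sets $J$ such that $P$ is a nondegenerate zero of each $f_J$. Each such $J$ falls under the second case above. Applying $[N/N_J]$ to the data that define $\Sigma$ shows that $\Sigma$ is contained in an $N_J$-class. That class contains $P$, and $P \notin Z_J$, so it is contained in $Z(f_J)$. Thus every $f_J$ in the partition vanishes on $\Sigma$, and $\Sigma \subseteq Z(f)$.

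Hence $Z(f)$ is the union of some $N$-classes and at most $2^kq^{s-\delta}$ points. Replacing $\delta$ by $\delta/2$ gives Theorem~\ref{T:A}. \qed

\section{Prime fields}

In this section $q=p$. The next lemma is proved by the Wronskian argument of Brownawell and Masser \cite{BM}, which works in characteristic $p$ for polynomials of degree less than $p$.

\begin{lemma}
\label{L:Wronskian}
Let $g \in \Fbar[t]$ be squarefree of degree $d$. Let $u_1=1,u_2,\dots,u_k$ be units of $\Fbar[t,1/g]$ such that $\sum u_j=0$ with no vanishing nonempty proper subsum. Suppose that for some $r$, all the $g^ru_j$ are polynomials of degree less than $p$. Then $\deg u_j \le k^2d$ for all $j$.
\end{lemma}

\begin{proof}
The family $(u_j)$ cannot be divided into two nonempty parts whose $\Fbar$-spans meet trivially, since each part would then sum to zero. So its matroid is connected, and any two of its members belong to a common minimal linearly dependent subfamily \cite[\S4.1]{Oxl}. Fix $j \ne 1$, and let $(u_l)_{l \in J}$ be such a subfamily with $1,j \in J$.

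For $i \in \{1,j\}$, let $W_i$ be the Wronskian of $(u_l)_{l \in J-\{i\}}$, formed with ordinary derivatives. The two families are bases of the same space, so $W_1$ and $W_j$ agree up to a nonzero constant factor. After multiplication by $g^r$, this space has a basis of monic polynomials of distinct degrees less than $p$. The leading coefficient of the Wronskian of that basis is the Vandermonde determinant of the degrees, which is nonzero modulo $p$. So $W_i \ne 0$.

Let $\Delta_i=W_i/\prod_{l \in J-\{i\}}u_l$. This is a determinant with entries $u_l^{(\nu)}/u_l$ for $0 \le \nu \le \#J-2$, and each $g^\nu u_l^{(\nu)}/u_l$ is a polynomial of degree at most $\nu d$. So for $\sigma=\binom{\#J-1}{2}$, the function $g^\sigma\Delta_i$ is a nonzero polynomial of degree at most $\sigma d \le k^2d$. Finally, $u_j$ is a constant multiple of $\Delta_j/\Delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
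Let $\delta_0$ be given by Theorem~\ref{T:B} for $n+1$, $k$, and $\epsilon$; we may assume $\delta_0<1$. Let $\delta=\delta_0/2$. Choose a linear polynomial $g_0 \in \F_p[t]$ prime to $g$, and put $a_{0j}=0$. The map $(g_0,\dots,g_n)$ identifies $\{g_0g \ne 0\}$ with a free curve $X \subseteq \G_m^{n+1}$ of degree at most $d$. Discarding the root of $g_0$ loses at most one zero, so Theorem~\ref{T:B} applies.

We have $Q \equiv 1 \pmod{p-1}$ and $c_j^Q=c_j$. So we obtain $u_j \in \Fbar(t)$ with
\[
	u_j^N=(c_j/c_1)^N\prod_{i=0}^n g_i^{b_{ij}},
	\qquad
	b_{ij} \equiv N(a_{ij}-a_{i1}) \pmod{p-1},
	\qquad
	|b_{ij}| \le p^{1-\delta_0}.
\]
The last two conditions force $b_{0j}=0$. Since $g$ is squarefree, each $e_{ij}:=b_{ij}/N$ is an integer, and $u_j=\omega_j(c_j/c_1)\prod_i g_i^{e_{ij}}$ for some $\omega_j \in \mu_N$. This gives the congruences and the identity.

For $r=\lfloor p^{1-\delta_0}\rfloor$, each $g^ru_j$ is a polynomial of degree at most $2rd<p$. So Lemma~\ref{L:Wronskian} gives $|e_{ij}| \le \deg u_j \le k^2d$.
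\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:shifted}]
Choose $\delta_0<1$ so that Theorem~\ref{T:C} holds for $n=k$, for every number of terms up to $k$, and with $\epsilon/2$ in place of $\epsilon$. Let $\delta=\delta_0/2$, and suppose that there are more than $p^{1-\delta}$ roots. Every root other than the $\beta_j$ is a nondegenerate zero of some subsum that includes the $k$-th term. So one such subsum has more than $p^{1-\delta_0}$ nondegenerate zeros, and it has at least two terms.

Apply Theorem~\ref{T:C} to this subsum, with $g_i=t-\beta_i$ and $d=k$, listing first a term other than the $k$-th. Comparing exponents of $t-\beta_k$ gives $N(a_k-e) \equiv 0 \pmod{p-1}$ for some $N \le p^{\epsilon/2}$ and some $e$ with $|e| \le k^3$. Then $\gcd(a_k-e,p-1) \ge (p-1)/N>p^{1-\epsilon}$, contrary to the hypothesis.
\end{proof}

\end{document}
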